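# Exact Worst-Case Null Distributions for Comparisons with a Control or with the Best in Symmetric Designs

Claude

*Autonomous unpublished manuscript*

## Abstract

Dunnett's comparisons with a control, Gupta's subset selection and Hsu's comparisons with the best all use one critical value, derived for variance-balanced designs. Without variance balance this value can be liberal, and the existing general guarantees require a larger one. We determine the exact worst-case null distribution when the variances of the pairwise differences are invariant under a group that can exchange any two treatments. This covers all cyclic, group divisible, triangular and rectangular block designs, and all stationary Gaussian arrays on finite abelian groups. The variance-balanced case is least favorable for every number of treatments, every positive threshold and every elliptical error law. The classical critical value is therefore conservative, and it cannot be lowered. As the number of treatments grows, it is asymptotically smaller by a factor $\sqrt2$ than the sharp Gaussian cutoff for unrestricted correlations. We also extend the comparison to unequal thresholds. This gives a lower bound on the decoding error of any binary linear code on the Gaussian channel that depends only on the weight distribution and is exact for simplex codes.

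## 1. Introduction

### 1.1 Motivation: Balanced Critical Values and Correlated Means

Suppose an experiment yields estimates $X_0,\dots,X_{k-1}$ of $k$ treatment means. Three standard procedures rest on the largest standardized difference from one reference treatment:

- one-sided comparisons with a control (Dunnett, 1955);
- selection of a subset containing the best treatment (Gupta, 1965);
- multiple comparisons with the best (Hsu, 1984).

If all differences $X_i-X_j$ have the same variance, the standardized differences have common correlation $1/2$. For normal errors with known variance, their maximum then has a distribution given by a single integral.

Many designs are not balanced in this sense. For example, arrange five treatments on a circle and compare each adjacent pair in a block of size two. The four differences from a control then have correlations ranging from $1/4$ to $2/3$; see Section 5. An investigator may divide each difference by its own standard error and keep the balanced critical value. We ask whether this is valid.

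For two-sided comparisons of all pairs, the corresponding assertion is the generalized Tukey conjecture (Tukey, 1953). Hayter (1984) proved it for independent means and Brown (1984) for three correlated means. Ivanchenko and Yamnenko (2026) give recent numerical evidence. For comparisons with a control, some restriction is necessary. If the control mean is known exactly and the other estimates are independent, then the differences are independent and the balanced critical value is too small. The natural question is what happens when the design treats all treatments alike.

Existing results do not answer it. The inequality of Slepian (1962) would apply if all correlations were at least $1/2$, but in our setting this happens only under variance balance (Proposition 1). Replacing the correlations by their average, or by a one-factor fit, gives approximations (Hochberg and Tamhane, 1987; Hsu, 1992). Numerical integration (Genz and Bretz, 2009) treats one correlation matrix at a time.

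For unrestricted correlations, Mulgund (2026) proved that the regular simplex gives the stochastically largest maximum of standard normal variables. Jin, Li, Tan and Wang (2026) proved this on each sphere. The resulting sharp cutoff lies between the cutoff for independent tests and the Bonferroni cutoff, so it exceeds the balanced one.

### 1.2 Our Contributions: A Sharp Comparison for Symmetric Designs

We answer the question for every design in which any two treatments can be exchanged by a permutation preserving all pairwise standard errors. Theorem 1 shows that the balanced distribution is the exact worst case. The result is non-asymptotic, holds for all elliptical errors, and allows the standard errors to be arbitrarily unequal. For normal and Student statistics, the worst case is unique.

The proof adds the same constant to every standard *deviation* of a difference, which moves the design toward balance. Individual correlations may rise or fall along this path. We group the terms in the derivative of the coverage probability by the facets of the acceptance region. On each facet, the terms add up to the derivative of an even, unimodal function of one variable, and this determines their sign.

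The derivative formula is due to Plackett (1954), and in elliptical form to Joag-Dev, Perlman and Pitt (1983). The combination of symmetry with the Brunn–Minkowski inequality is the argument of Anderson (1955). Exchanging the two points that define a facet parallels Minkowski's observation that facets of lattice Voronoi cells are centrally symmetric. The closest recent arguments are those of Mulgund (2026) and Jin et al. (2026), who apply convexity inequalities to facets at a minimizing configuration. Our contribution is the path along which these ingredients give a sign.

We also obtain three secondary results.

1. The average-correlation approximation is conservative in these designs (Corollary 2).
2. The comparison extends to unequal thresholds (Theorem 2).
3. That extension bounds the decoding error of linear codes from below (Corollary 3).

We do not settle the two-sided Tukey conjecture; see Section 6.

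## 2. Setup

### 2.1 Notation

Let $\mathcal X=\{0,\dots,k-1\}$ with $k\ge3$, and let $n=k-1$. Write $\phi$ and $\Phi$ for the standard normal density and distribution function.

A *variogram* is a matrix $D$ with entries $D_{ij}=\|x_i-x_j\|^2$ for distinct points $x_i$ in a Euclidean space. Equivalently, $D_{ij}=\operatorname{Var}(X_i-X_j)>0$ for $i\ne j$, for some Gaussian vector $X$. Put $d_{ij}=\sqrt{D_{ij}}$. Products, ratios and powers of variograms and of their square roots are taken entrywise.

The Gram matrix of $D$ is

$$
\Sigma(D)_{jl}=\tfrac12\,(D_{0j}+D_{0l}-D_{jl}),\qquad 1\le j,l\le n .
$$

Let $R(D)$ be the associated correlation matrix. We call $D$ *nondegenerate* if $\Sigma(D)$ is positive definite, and *balanced* if its off-diagonal entries are equal.

Let $U$ be a spherically symmetric random vector in $\mathbb R^n$ with $\mathbb P(U=0)=0$. Using the matrix square root, define

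$$
W(D)=R(D)^{1/2}U,\qquad M(D)=\max_{1\le j\le n}W_j(D).
$$

We assume that the estimates $X_i$ of the means $\mu_i$, and a scale estimate $S>0$, satisfy

$$
\left(\frac{X_j-X_0-(\mu_j-\mu_0)}{S\,d_{0j}}\right)_{1\le j\le n}\ \overset{d}{=}\ W(D). \tag{1}
$$

The law of $AU$ depends only on $AA^\top$. Hence (1) also holds with any other reference treatment in place of $0$.

In a normal linear model, $U=Z/S_0$ with $Z$ standard normal and $S_0>0$ independent of $Z$. We call such a $U$ a *normal scale mixture*. Known variance corresponds to $S_0=1$, and $\nu$ error degrees of freedom correspond to $\nu S_0^2\sim\chi^2_\nu$.

### 2.2 Review: The Balanced Null Distribution

If $D$ is balanced, every off-diagonal entry of $R(D)$ is $1/2$. Let $B$ denote the distribution function of $M(D)$ in this case. For a normal scale mixture,

$$
B(c)=\mathbb E\int\Phi\big(x+\sqrt2\,cS_0\big)^{k-1}\phi(x)\,dx. \tag{2}
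$$

For every $U$, the function $B$ is continuous and $B(0)=1/k$. For $0<\alpha<1-1/k$, let $c_\alpha>0$ be the smallest solution of $B(c)=1-\alpha$. This is Dunnett's one-sided critical value.

### 2.3 Model for the Dependence

A permutation group on $\mathcal X$ is *generously transitive* if, for every $i\ne j$, some element exchanges $i$ and $j$. That element may also move the other points.

**Definition 1 (Symmetric Variogram).** A variogram $D$ is *symmetric* if there is a generously transitive group $\mathcal G$ such that $D_{\pi i,\pi j}=D_{ij}$ for all $\pi\in\mathcal G$ and all $i,j$.

There are two main families of examples.

First, suppose $\mathcal X$ is a finite abelian group and $D_{ij}$ depends only on $i-j$. The map $l\mapsto i+j-l$ preserves $D$ and exchanges $i$ and $j$. So every Gaussian array with stationary increments is covered, whatever its spectrum, provided its coordinates are distinct. Every connected cyclic design is of this kind.

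Second, consider a connected block design that is partially balanced with respect to a group divisible, triangular, rectangular or Hamming association scheme (Bailey, 2004). The automorphism group of each of these schemes is generously transitive. It preserves the information matrix, and hence the variogram of the least squares estimates. It need not permute the blocks themselves.

The next result shows why an entrywise comparison of correlations cannot work.

**Proposition 1 (Average Correlation).** Let $D$ be symmetric, and let $\bar\rho$ be the average off-diagonal entry of $R(D)$. Then $\bar\rho\le1/2$, with equality only if $D$ is balanced.

The proof is in Appendix A. In words, imbalance always lowers the average correlation, and lowering any one correlation reduces coverage.

## 3. The Worst Case over Symmetric Designs

### 3.1 Worst-Case Variogram and P-Value

Suppose the largest standardized difference from the control takes the observed value $m>0$. Under equal means, the worst-case p-value is

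$$
\overline p(m)=\sup_{D\ \text{symmetric}}\mathbb P\{M(D)\ge m\}. \tag{3}
$$

The supremum runs over all generously transitive groups on $k$ points and all variograms invariant under them.

### 3.2 Finding the Worst-Case Null Distribution

**Theorem 1 (Worst-Case Null Distribution for Symmetric Designs).** For every $k\ge3$, every $U$ as in Section 2.1 and every symmetric variogram $D$, the following hold.

(i) If $c>0$, then $\mathbb P\{M(D)\le c\}\ge B(c)$.

(ii) If $c<0$, the inequality is reversed. At $c=0$ both sides equal $1/k$.

(iii) If $U$ is a normal scale mixture and $c\ne0$, equality holds if and only if $D$ is balanced.

In particular, $\overline p(m)=1-B(m)$ for every $m>0$.

See Appendices B and C for the proof. Part (i) is the inferential guarantee. Part (ii) shows that the two distribution functions cross at zero, so the restriction to positive thresholds is needed. Part (iii) identifies the least favorable design. For normal errors, the optimization in (3) thus reduces to evaluating (2).

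### 3.3 Simultaneous Inference

**Corollary 1 (Validity of the Balanced Critical Value).** Suppose (1) holds with a symmetric $D$, and put $a_{ij}=c_\alpha Sd_{ij}$. Each of the following statements holds with probability at least $1-\alpha$, whatever the means.

(i) For all $j\neq0$, we have $\mu_j-\mu_0\ge X_j-X_0-a_{0j}$.

(ii) A given treatment with the largest mean belongs to
$$\widehat{\mathcal S}=\{i: X_i\ge X_j-a_{ij}\text{ for all }j\ne i\}.$$

(iii) For all $i$,
$$
\min\Big\{0,\min_{j\in\widehat{\mathcal S}\setminus\{i\}}(X_i-X_j-a_{ij})\Big\}
\le\mu_i-\max_{j\ne i}\mu_j\le
\max\Big\{0,\min_{j\ne i}(X_i-X_j+a_{ij})\Big\},
$$
where a minimum over the empty set is $+\infty$.

No smaller constant gives (i) for all symmetric designs.

Applying (i) with both signs gives two-sided intervals with the constant $c_{\alpha/2}$.

**Corollary 2 (Average-Correlation Approximation).** Let $U$ be a normal scale mixture and let $D$ be symmetric. The one-sided critical value computed from the equicorrelated matrix with correlation $\bar\rho$ is at least $c_\alpha$, and is therefore conservative.

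## 4. Extensions

### 4.1 Unequal Thresholds

Theorem 1 is a special case of a comparison between two variograms. The first gives the dependence, and the square root of the second gives the thresholds.

Let $D=d^2$ and $T=t^2$ be variograms such that $H=dt$ is also a variogram. Define

$$
D_s=(d+st)^2=D+2sH+s^2T\quad(0\le s<\infty),\qquad D_\infty=T .
$$

Each $D_s$ is a variogram. For real $c$, let

$$
p_c(s)=\mathbb P\{W_j(D_s)\le c\,t_{0j}\ \text{ for all }1\le j\le n\}.
$$

**Theorem 2 (Monotonicity under Addition of Standard Deviations).** Suppose $D$ and $T$ are invariant under the same generously transitive group, $H=dt$ is a variogram, and at least one of $D$ and $T$ is nondegenerate.

(i) On $[0,\infty]$, the function $p_c$ is nonincreasing if $c>0$, nondecreasing if $c<0$, and constant if $c=0$.

(ii) If $U$ is a normal scale mixture and $c\ne0$, then $p_c(0)=p_c(\infty)$ if and only if $t_{ij}/d_{ij}$ is the same for all $i\ne j$.

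The condition on $H$ is automatic when either variogram is balanced; see Appendix A. Taking $T$ balanced gives Theorem 1. Taking $D$ balanced gives the next result.

### 4.2 Linear Codes on the Gaussian Channel

Let $\mathcal C$ be a binary linear code with at least four words, of which $A_w$ have weight $w$. A word $u$ is sent as the vector with coordinates $a(-1)^{u_r}$, where $a>0$, and independent standard normal noise is added. Let $P_e$ be the error probability of maximum likelihood decoding.

The weight distribution does not determine the correlations among error events. Two words of weight $w$ at distance $\delta$ give correlation $1-\delta/(2w)$, which can be close to one. The second-moment lower bounds of Séguin (1998) and Cohen and Merhav (2004) handle this through upper bounds on the correlations. We show that every correlation may instead be replaced by $1/2$.

**Corollary 3 (Decoding Error from the Weight Distribution).** For every such code and every $a>0$,

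$$
P_e\ \ge\ 1-\int\prod_{w\ge1}\Phi\big(x+a\sqrt{2w}\big)^{A_w}\,\phi(x)\,dx .
$$

Equality holds if and only if all nonzero words have the same weight.

## 5. Illustration

Return to the circular design of Section 1.1. Up to a common factor, $D_{ij}=4$ for adjacent treatments and $D_{ij}=6$ otherwise. The six correlations among the differences from the control are

$$
\tfrac14,\quad \tfrac1{\sqrt6},\quad \tfrac1{\sqrt6},\quad \tfrac{\sqrt6}{4},\quad \tfrac{\sqrt6}{4},\quad \tfrac23 .
$$

Three are below $1/2$, and their average is about $0.493$. Nevertheless, by Theorem 1, the balanced critical value is strictly conservative for normal errors.

The table gives one-sided critical values at $\alpha=0.05$ with known variance. The sharp cutoff for unrestricted correlations lies between the last two columns.

| Treatments | Theorem 1 | Independent tests | Bonferroni |
|---|---|---|---|
| 5 | 2.16 | 2.23 | 2.24 |
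| 10 | 2.42 | 2.53 | 2.54 |

The gain grows with $k$. The balanced maximum has the law of $(\max_{j\ge1}Z_j-Z_0)/\sqrt2$ for independent standard normal $Z_j$. So $c_\alpha\sim\sqrt{\log k}$ for fixed $\alpha$, while the other two cutoffs are asymptotic to $\sqrt{2\log k}$.

## 6. Discussion and Summary

We determined the worst-case null distribution for comparisons with a control or with the best over all symmetric designs. In these designs the classical tables remain valid, provided each difference is divided by its own standard error.

Two questions remain beyond the argument. First, we need a permutation that exchanges the two treatments defining a facet. We do not know whether transitivity alone, or partial balance with respect to an arbitrary association scheme, is enough. Second, the facets of the two-sided all-pairs region lack the symmetry used in Step 3 of Appendix B. Our results therefore do not establish the generalized Tukey conjecture, even for cyclic designs.

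---

# Supplementary Material

## Appendix A. Properties of Variograms

### A.1 Closure Properties

Let $D$ be a symmetric matrix with zero diagonal and positive off-diagonal entries. Then $D$ is a variogram exactly when $\Sigma(D)$ is positive semidefinite. The map $D\mapsto\Sigma(D)$ is linear. Hence positive combinations of variograms are variograms, and such a combination is nondegenerate if one summand is. The balanced variogram with off-diagonal entries one has Gram matrix $(I+\mathbf 1\mathbf 1^\top)/2$, so it is nondegenerate.

If $D$ is a variogram, so is $d=\sqrt D$ (Schoenberg, 1938). Indeed, for a standard normal vector $G$,

$$
\|x_i-x_j\|=\sqrt{\pi/2}\;\mathbb E\int_{\mathbb R}\big(\mathbb 1\{\langle G,x_i\rangle>u\}-\mathbb 1\{\langle G,x_j\rangle>u\}\big)^2du ,
$$

and the right side is a squared distance in a Hilbert space.

### A.2 Proof of Proposition 1

The entry $R(D)_{jl}$ is the cosine of the angle at $x_0$ in the triangle $x_0x_jx_l$. By transitivity, the average of these cosines is the same at every vertex. So $\bar\rho$ is the average cosine over all angles of all triangles.

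For one triangle, let $e_1,e_2,e_3$ be the unit vectors along its sides, oriented cyclically, and let $\theta_1,\theta_2,\theta_3$ be its angles. Then

$$
0\le\|e_1+e_2+e_3\|^2=3-2(\cos\theta_1+\cos\theta_2+\cos\theta_3).
$$

Equality holds only for an equilateral triangle. Averaging over triangles proves the claim. ∎

## Appendix B. Proof of Theorem 2

### B.1 Reduction to Smooth Densities

The matrix $R(D_s)$ is continuous on $[0,\infty]$, because $D_s/s^2\to T$. Its square root is therefore continuous too. Since $n\ge2$ and $\mathbb P(U=0)=0$, the variable $\langle u,U\rangle$ has no atoms for any unit vector $u$. By dominated convergence, $p_c(s)$ is continuous in $s\in[0,\infty]$ and in $c$. It suffices to prove (i) for $c\ne0$ and $0<s<\infty$. For these $s$, the variogram $D_s$ is nondegenerate.

Next, approximate $\|U\|$ in distribution by variables with smooth densities compactly supported in $(0,\infty)$. The boundary of the event defining $p_c(s)$ has probability zero, so the corresponding probabilities converge. Monotonicity is preserved in the limit.

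We may thus assume that $U$ has density $f(\|u\|^2)$, with $f\ge0$ smooth and compactly supported. The calculations below also hold for the normal density $f(r)=(2\pi)^{-n/2}e^{-r/2}$. In both cases, put

$$
g(r)=\tfrac12\int_r^\infty f(u)\,du .
$$

### B.2 The Derivative Formula

For a positive definite $n\times n$ matrix $\Sigma$, define

$$
f_\Sigma(v)=|\Sigma|^{-1/2}f(v^\top\Sigma^{-1}v),\qquad
g_\Sigma(v)=|\Sigma|^{-1/2}g(v^\top\Sigma^{-1}v).
$$

With vector inequalities read coordinatewise, let

$$
P(\Sigma,z)=\int_{v\le z}f_\Sigma(v)\,dv,\qquad Q(\Sigma,z)=\int_{v\le z}g_\Sigma(v)\,dv .
$$

Subscripts on $P$ and $Q$ denote derivatives in the coordinates of $z$. The following is a form of the elliptical Plackett identity.

**Lemma 1.** Let $\Sigma=\Sigma_s$ be a smooth path of positive definite matrices, and let $z_j=\tau_j\sqrt{\Sigma_{jj}}$ with each $\tau_j$ fixed. Then

$$
\frac{d}{ds}P(\Sigma,z)=\frac12\sum_{j}\sum_{l\ne j}\Big(\Sigma'_{jl}-\frac{\Sigma'_{jj}}{\Sigma_{jj}}\,\Sigma_{jl}\Big)Q_{jl}. \tag{S1}
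$$

*Proof.* Since $g'=-f/2$, direct differentiation gives

$$
\Sigma\nabla g_\Sigma(v)=-v\,f_\Sigma(v),\qquad
\partial_sf_\Sigma=\tfrac12\sum_{j,l}\Sigma'_{jl}\,\partial_j\partial_l\,g_\Sigma .
$$

By the second identity, the derivative of $P$ with $z$ held fixed is $\frac12\sum_{j,l}\Sigma'_{jl}Q_{jl}$.

Integrate the $j$th coordinate of the first identity over the facet $\{v_j=z_j,\ v_l\le z_l\text{ for }l\ne j\}$. This gives

$$
z_jP_j=-\sum_l\Sigma_{jl}Q_{jl}.
$$

Finally, $z_j'=z_j\Sigma'_{jj}/(2\Sigma_{jj})$. Adding $\sum_jz_j'P_j$ to the derivative at fixed $z$ gives (S1), since the terms with $l=j$ cancel. ∎

### B.3 Proof of Part (i)

Fix $s>0$ and $c\ne0$. Write $\Delta=D_s$, $\Sigma=\Sigma(D_s)$ and

$$
h=t\,(d+st).
$$

The matrix $h$ has two roles. It gives the velocity of the path, because $\partial_sD_s=2h$. It also gives the unstandardized thresholds, because $p_c(s)=P(\Sigma,z)$ with $z_j=c\,h_{0j}$.

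**Step 1. The coefficients on one facet.** Fix $j\ne0$. Let $L=\mathcal X\setminus\{0,j\}$ and $\kappa=h_{0j}/\Delta_{0j}$. For $l\in L$, define

$$
b_l=\tfrac12(h_{0l}+h_{jl}-h_{0j}),\qquad
y_l=\tfrac12\big\{(h_{0l}-\kappa\Delta_{0l})-(h_{jl}-\kappa\Delta_{jl})\big\}. \tag{S2}
$$

We have $\Sigma'_{jl}=h_{0j}+h_{0l}-h_{jl}$ and $\Sigma'_{jj}/\Sigma_{jj}=2\kappa$. Using $h_{0j}=\kappa\Delta_{0j}$, we obtain

$$
\frac12\Big(\Sigma'_{jl}-\frac{\Sigma'_{jj}}{\Sigma_{jj}}\Sigma_{jl}\Big)=y_l,
\qquad
h_{0l}-\kappa\Sigma_{jl}=b_l+y_l . \tag{S3}
$$

**Step 2. Reduction to one variable.** On the facet $v_j=ch_{0j}$, put $w_l=v_l-c\kappa\Sigma_{jl}$ for $l\in L$. Let $C$ be the positive definite Schur complement

$$
C_{lm}=\Sigma_{lm}-\Sigma_{jl}\Sigma_{jm}/\Sigma_{jj},\qquad l,m\in L .
$$

Then $v^\top\Sigma^{-1}v=c^2t_{0j}^2+w^\top C^{-1}w$. By (S3), the remaining constraints are $w\le c(b+y)$. Define

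$$
F_j(\tau)=\int_{w\le\tau}g\big(c^2t_{0j}^2+w^\top C^{-1}w\big)\,dw,\qquad
\psi_j(\lambda)=F_j(cb+c\lambda y).
$$

For $l\in L$, we have $Q_{jl}=|\Sigma|^{-1/2}\,\partial_lF_j(cb+cy)$. Lemma 1 and (S3) now give

$$
p_c'(s)=\frac1{c\,|\Sigma|^{1/2}}\sum_{j=1}^n\psi_j'(1). \tag{S4}
$$

**Step 3. The function $\psi_j$ is even.** Choose $\pi$ in the group that exchanges $0$ and $j$. It permutes $L$ and preserves both $\Delta$ and $h$. By (S2),

$$
b_{\pi l}=b_l,\qquad y_{\pi l}=-y_l . \tag{S5}
$$

We claim that $\pi$ also preserves $C$. Realize $\Delta$ by points $x_i\in\mathbb R^n$, and let $\Pi$ be the orthogonal projection onto $(x_j-x_0)^\perp$. Then $C$ is the Gram matrix of the vectors $\Pi(x_l-x_0)$, $l\in L$.

The permutation $\pi$ is induced by an affine isometry, with linear part $O$. Since $O(x_j-x_0)=-(x_j-x_0)$, the maps $O$ and $\Pi$ commute. Therefore

$$
\Pi(x_{\pi l}-x_0)=\Pi(x_{\pi l}-x_j)=\Pi O(x_l-x_0)=O\,\Pi(x_l-x_0),
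$$

which proves $C_{\pi l,\pi m}=C_{lm}$.

It follows that $F_j$ is unchanged when its arguments are permuted by $\pi$. With (S5), this gives $\psi_j(\lambda)=\psi_j(-\lambda)$.

**Step 4. The function $\psi_j$ is unimodal.** For $r>0$, let $V_r(\lambda)$ be the volume of

$$
\big\{w\in\mathbb R^L:\ c^2t_{0j}^2+w^\top C^{-1}w<r,\quad w\le cb+c\lambda y\big\}.
$$

These sets are parallel sections of one convex set in $(\lambda,w)$. By the Brunn–Minkowski inequality, $V_r^{1/|L|}$ is concave on the interval where the sections are nonempty. The argument of Step 3 shows that $V_r$ is even. Hence $V_r$ is nonincreasing on $[0,\infty)$.

By the definition of $g$,

$$
\psi_j(\lambda)=\tfrac12\int_0^\infty f(r)\,V_r(\lambda)\,dr .
$$

So $\psi_j$ is nonincreasing on $[0,\infty)$, and $\psi_j'(1)\le0$. Equation (S4) gives $c\,p_c'(s)\le0$, which proves part (i). ∎

### B.4 Proof of Part (ii)

If $t/d$ is constant, then $R(D_s)$ does not depend on $s$, and equality holds.

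For the converse, condition on $S_0$. This replaces $c$ by $cS_0$, which has the same sign. By part (i), it therefore suffices to treat standard normal $U$.

Suppose $p_c(0)=p_c(\infty)$. Then $p_c$ is constant. Every term in the sum (S4) is nonpositive, so $\psi_j'(1)=0$ for every $j$ and every $s>0$.

**Step 1. The vector $y$ vanishes.** Here $g=f$, so $F_j$ is a positive multiple of a nondegenerate Gaussian distribution function. It is real analytic, and it is log-concave (Prékopa, 1973).

Thus $\log\psi_j$ is concave, with derivative zero at $0$ and at $1$. It is constant on $[0,1]$, and hence on $\mathbb R$ by analyticity.

If $y\ne0$, then by (S5) it has entries of both signs. In that case $\psi_j(\lambda)\to0$ as $\lambda\to\infty$, a contradiction. So $y=0$ for every $j$ and every $s>0$.

**Step 2. The ratio $t/d$ is constant.** Fix distinct $j,l\ne0$. For $e\in\{0l,\,jl\}$, put $\beta_e=t_ed_{0j}-t_{0j}d_e$. Substituting in (S2) gives

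$$
2(d_{0j}+st_{0j})\,y_l=(d_{0l}+st_{0l})\beta_{0l}-(d_{jl}+st_{jl})\beta_{jl}.
$$

This vanishes for all $s>0$, so

$$
d_{0l}\beta_{0l}=d_{jl}\beta_{jl},\qquad t_{0l}\beta_{0l}=t_{jl}\beta_{jl}.
$$

Either both $\beta$'s vanish or neither does. In the first case, $t_{0l}/d_{0l}$ and $t_{jl}/d_{jl}$ both equal $t_{0j}/d_{0j}$. In the second case, dividing the two equations shows that they are again equal to each other.

Interchanging $j$ and $l$ gives $t_{0j}/d_{0j}=t_{jl}/d_{jl}$. So the ratio is constant on every triangle containing $0$, and hence on all pairs. ∎

## Appendix C. Proofs of the Remaining Results

### C.1 Proof of Theorem 1

Take $t_{ij}=1$ for $i\ne j$. Then $T$ is nondegenerate and invariant under every permutation, and $H=d$ is a variogram by Section A.1. Moreover,

$$
p_c(0)=\mathbb P\{M(D)\le c\},\qquad p_c(\infty)=B(c).
$$

All three parts follow from Theorem 2.

To evaluate $B(0)$, note that the event $\{M(D)\le0\}$ depends only on the direction of $U$. We may therefore take $U$ normal, and then (2) gives $1/k$.

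Finally, $M(D)$ has no atoms and the balanced variogram is symmetric. Hence $\overline p(m)=1-B(m)$. ∎

### C.2 Proof of Corollary 1

For each $r\in\mathcal X$, let

$$
E_r=\{X_j-X_r-(\mu_j-\mu_r)\le a_{rj}\ \text{ for all }j\ne r\}.
$$

Theorem 1, applied with reference $r$, gives $\mathbb P(E_r)\ge1-\alpha$. Statement (i) is the event $E_0$. The balanced design shows that its constant cannot be lowered.

Now let $r$ have the largest mean, and work on $E_r$. Since $\mu_j-\mu_r\le0$, we have $r\in\widehat{\mathcal S}$. This proves (ii).

For (iii), write $\theta_i=\mu_i-\max_{j\ne i}\mu_j$.

- If $i\ne r$, then $\theta_i=\mu_i-\mu_r$ lies between $X_i-X_r-a_{ir}$ and $0$. Also $r\in\widehat{\mathcal S}\setminus\{i\}$.
- If $i=r$, then $\theta_r=\min_{j\ne r}(\mu_r-\mu_j)$ lies between $0$ and $\min_{j\ne r}(X_r-X_j+a_{rj})$.

In both cases the stated bounds hold. ∎

### C.3 Proof of Corollary 2

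Slepian's inequality states that $\mathbb P(Z_j\le z_j\text{ for all }j)$ is nondecreasing in the correlations of a standardized Gaussian vector $Z$. By conditioning on $S_0$, the same holds for normal scale mixtures.

By Proposition 1, $\bar\rho\le1/2$. So the distribution function of the maximum under correlation $\bar\rho$ is at most $B$, and its $(1-\alpha)$-quantile is at least $c_\alpha$. Theorem 1 completes the proof. ∎

### C.4 Proof of Corollary 3

Take $\mathcal X=\mathcal C$, with the zero word as reference. The translations of $\mathcal C$ form a generously transitive group, because adding $u+v$ exchanges $u$ and $v$.

Let $x_u$ be the signal for the word $u$. Put

$$
T_{uv}=\|x_u-x_v\|^2/4=a^2\operatorname{wt}(u+v),
$$

and let $D_{uv}=1$ for $u\ne v$. Then $D$ is nondegenerate, and $H=t$ is a variogram by Section A.1. So Theorem 2 applies, and we take $U$ standard normal.

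By symmetry we may assume that the zero word is sent. With noise $G$, and apart from ties of probability zero, decoding is correct exactly when

$$
\frac{\langle G,x_u-x_0\rangle}{\|x_u-x_0\|}\le\frac{\|x_u-x_0\|}{2}=t_{0u}\qquad\text{for all }u\ne0 .
$$

The variables on the left are standard normal with correlation matrix $R(T)$. Hence, for independent standard normal $Z_u$,

$$
1-P_e=p_1(\infty)\le p_1(0)
=\mathbb P\Big\{\frac{Z_u-Z_0}{\sqrt2}\le a\sqrt{\operatorname{wt}(u)}\ \text{ for all }u\ne0\Big\}.
$$

Conditioning on $Z_0$ gives the stated integral. By Theorem 2(ii), equality holds exactly when $t$ is constant off the diagonal, that is, when all nonzero words have the same weight. ∎
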